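\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\models}{\vDash}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MALL}{\mathsf{MALL}}
\newcommand{\aMALL}{\mathsf{MALLw}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\pspace}{\mathbf{PSPACE}}
\newcommand{\sg}{\hat\sigma}
\newcommand{\pg}{\hat\pi}
\newcommand{\dsg}{\lceil\sigma\rceil_\prec}
\newcommand{\dpg}{\lceil\pi\rceil_\prec}

\begin{document}

\title[From QBFs to MALL and back without focussing]{From QBFs to MALL and back without focussing\\[1.5ex]
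{\footnotesize\mdseries A short route to fragments complete for the levels of the polynomial hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das gave encodings between quantified Boolean formulas and multiplicative additive linear logic, with or without weakening, whose composition preserves quantifier alternation. From them he obtained fragments of both logics complete for each level of the polynomial hierarchy. We give a simpler proof of this result, which treats the two logics at once and takes place in the ordinary cut-free sequent calculus.

There are two ideas. An existential quantifier can be encoded by \emph{discarding} one of the two truth values at a $\otimes$ step, so that the nesting of the formula enforces the order of the quantifiers. In the other direction, the alternation of proof search is bounded by a \emph{rank} defined by recursion on formulas. No focussing theorem or confluence argument is needed.
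\end{abstract}

\maketitle

\section{Introduction and motivation}

Provability in multiplicative additive linear logic, $\MALL$ \cite{Gir87}, is $\pspace$-complete \cite{LMSS92}, and the same holds for its affine variant $\aMALL$. For quantified Boolean formulas (QBFs), bounding the alternation of quantifiers cuts $\pspace$ down to the levels of the polynomial hierarchy. Das \cite{Das18,Das20} found a counterpart of this for $\aMALL$ and $\MALL$. He gave polynomial-time encodings from QBFs to formulas and back whose composition preserves quantifier complexity, together with polynomial-time measures on formulas whose level sets are complete for $\Sigma^p_k$ and $\Pi^p_k$.

His argument has several layers. It introduces a focussed calculus with three kinds of phase, and uses its completeness to verify an encoding with extension variables in the style of Statman \cite{Sta79}. It then defines a hierarchy of provability predicates, and approximates the level of a formula by running proof search along an order on formulas, with a confluence argument for the choice of order. To remove weakening, it embeds $\aMALL$ into $\MALL$ and introduces a second focussed calculus. One may ask how much of this is inherent.

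\begin{question}
Can the theorem be proved directly from the rules of the sequent calculus, by one argument for both logics?
\end{question}

We show that it can. The result is Thm.~\ref{thm:main} and Cor.~\ref{cor:main}, and the proof differs from that of \cite{Das20} as follows:
\begin{itemize}
\item Our encoding of QBFs uses no extension variables to order the quantifiers. It is verified by a single induction.
\item Our measures are computed by a four-clause recursion on formulas, which involves no choices.
\item The encoding back into QBFs describes one game. The winning strategy is obtained by truncating \emph{arbitrary} proofs, so no normal form is required.
\end{itemize}
The only results we import are two textbook facts of complexity theory, stated in Sect.~\ref{sec:prelim}.

Our encodings differ from those of Das, but the fragments are his, in a sense made precise in Sect.~\ref{sec:compare}. One qualification is needed there. His measures, as defined in the arXiv version of \cite{Das20}, do depend on the order on formulas, and for some orders the completeness claim fails unless the polynomial hierarchy collapses. Our measures are the maxima of his over all orders, and they equal his for an explicit order.

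Several ingredients are borrowed. From \cite{Das20} we take the treatment of $\parr$ as deterministic, the observation that $\otimes$ costs no universal phase, the two translations of a quantifier-free formula, and the use of $\bot\oplus a$ as a weakenable atom together with the associated class of clauses. Applying invertible rules first is the elementary half of Andreoli's discipline \cite{And92}, and proof search in $\MALL$ is presented as a game in \cite{DMS10}. Encoding $\forall$ by $\with$ goes back to \cite{LMSS92}, and context splitting is a familiar source of nondeterminism, cf.~\cite{Kan92}. Another short coding of QBFs in substructural logics, aimed at $\pspace$-hardness, is due to Hor\v{c}\'ik and Terui \cite{HT11}.

\smallskip

Sects.~\ref{sec:prelim} and \ref{sec:ll} fix notation and record some elementary facts. Sect.~\ref{sec:enc} encodes QBFs in linear logic, Sect.~\ref{sec:search} introduces the rank and the game, and Sect.~\ref{sec:main} deduces the main results. Sect.~\ref{sec:compare}, on which nothing else depends, compares our measures with those of Das, and Sect.~\ref{sec:concl} concludes.

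\section{Preliminaries on Boolean logic and complexity}
\label{sec:prelim}

A \emph{literal} is a variable $x$ or its negation $\bar x$. A \emph{sentence} is a closed QBF $Q_1x_1\cdots Q_nx_n.\phi_0$ with distinct $x_i$, whose \emph{matrix} $\phi_0$ is built from literals by $\vee$ and $\wedge$. As in \cite{Das20}, restricting to prenex formulas without truth constants is harmless. In particular every sentence has at least one quantifier.

A \emph{block} is a maximal run of like quantifiers. For $k\geq1$, the class $\Sigma^q_k$ consists of the sentences with fewer than $k$ blocks, and those with exactly $k$ blocks of which the first is existential. The class $\Pi^q_k$ is defined dually. We write $\Sigma^p_k$ and $\Pi^p_k$ for the levels of the polynomial hierarchy. Completeness always refers to polynomial-time many-one reductions.

\begin{theorem}[\cite{Sto76,Wra76}]
\label{thm:sw}
For $k\geq 1$, the true sentences of $\Sigma^q_k$ form a $\Sigma^p_k$-complete set, and the true sentences of $\Pi^q_k$ form a $\Pi^p_k$-complete set.
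\end{theorem}

\begin{theorem}[Cook's construction, \cite{Coo71}]
\label{thm:cook}
Let $R$ be a polynomial-time predicate on pairs of strings. Given a string $w$ and a list $\mathbf u$ of Boolean variables, one can construct in polynomial time a quantifier-free formula $\theta(\mathbf u,\mathbf z)$ such that, for all values of $\mathbf u$, $R(w,\mathbf u)$ holds if and only if $\exists\mathbf z.\theta$ does.
\end{theorem}

Applying this to the complement of $R$ and negating gives the same statement with $\forall\mathbf z$ in place of $\exists\mathbf z$.

\section{Linear logic and its elementary properties}
\label{sec:ll}

\subsection{The two calculi}

Formulas are built from literals and the units $\bot,1,\top,0$ by the connectives $\parr,\otimes,\with,\oplus$. A \emph{cedent} $\Gamma$ is a finite multiset of formulas. Its size $|\Gamma|$ counts occurrences of literals, units and connectives. The rules of $\MALL$ are:
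\[
\frac{}{\vdash x,\bar x}\qquad
\frac{}{\vdash 1}\qquad
\frac{}{\vdash \Gamma,\top}\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\qquad
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}
\]
\[
\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\with B}\qquad
\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_0\oplus A_1}
\]
In $\aMALL$ the first two initial sequents become $\vdash\Gamma,x,\bar x$ and $\vdash\Gamma,1$. A \emph{derivation} is like a proof, except that some leaves may be left open as \emph{hypotheses}.

From now on $\LL$ is either $\MALL$ or $\aMALL$, and `provable' means provable in $\LL$.

\begin{lemma}
\label{lem:elem}
We have the following:
\begin{enumerate}
\item \emph{(Invertibility.)} If the conclusion of a $\parr$ or $\with$ step is provable, then so are its premisses.
\item \emph{(Classical soundness.)} Read $\otimes,\with$ as $\wedge$, read $\parr,\oplus$ as $\vee$, read $1,\top$ as true and $\bot,0$ as false. Then, under any assignment, a provable cedent has a true member.
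\end{enumerate}
\end{lemma}

\begin{proof}
Both are inductions on proofs. For (1), if the formula concerned is principal in the last step then we are done. Otherwise it lies in the context, and every rule remains correct when a context formula is replaced by a cedent. For (2), each rule preserves the stated property.
\end{proof}

\subsection{Basic formulas}

The two logics will be told apart only by the following definition.

\begin{definition}[Basic formulas]
\emph{Clauses} are generated by $c::=\bot\mid c\oplus a\mid a\oplus c\mid c\oplus c$, where $a$ ranges over literals. The \emph{basic} formulas are the literals, the units and, if $\LL=\MALL$, the clauses. A cedent is basic if all its members are. For a literal $a$ we define the basic formula
\[
a^\circ:=\begin{cases} a&\text{if }\LL=\aMALL,\\ \bot\oplus a&\text{if }\LL=\MALL.\end{cases}
\]
\end{definition}

Subformulas of basic formulas are basic, and both $\vdash\bar x^\circ,x$ and $\vdash\bar x^\circ,x^\circ$ are provable.

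\begin{lemma}[Weakening]
\label{lem:wk}
Let $A$ be built from formulas $a^\circ$ by $\parr$ and $\with$. If $\Gamma$ is provable then so is $\Gamma,A$.
\end{lemma}

\begin{proof}
Let $A=a^\circ$. In $\MALL$, apply a $\bot$ step and a $\oplus$ step. In $\aMALL$, add $a$ to the sequents of the given proof from the root upwards, following just one premiss at each $\otimes$ step. For $B\parr C$, add $B$ and then $C$, and apply $\parr$. For $B\with C$, add each separately and apply $\with$.
\end{proof}

\begin{lemma}
\label{lem:basic}
Provability of basic cedents is decidable in polynomial time.
\end{lemma}

\begin{proof}
Only $\oplus$ steps, $\bot$ steps and initial sequents can occur in a proof of such a cedent. So in $\aMALL$ it is provable just if it contains $\top$, $1$ or a pair $x,\bar x$. In $\MALL$ it is provable just if it contains $\top$, or we can select a disjunct of each member so that deleting the $\bot$s leaves exactly $1$ or a pair $x,\bar x$. (A literal or unit is its own only disjunct.) In such a selection at most two members contribute something other than $\bot$, so there are only polynomially many to try.
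\end{proof}

\section{An encoding from QBFs to $\MALL(\mathsf w)$}
\label{sec:enc}

Fix a sentence $\phi$ with matrix $\phi_0$. To each literal $l$ over its variables we assign a set $V_l$ of fresh variables, with one element for each occurrence of $l$ in $\phi_0$, or a single spare element if $l$ does not occur. These sets are pairwise disjoint. We call $\bar p^\circ$ the \emph{token} for $p$, and write $T(S)$ for the cedent of tokens for the variables in $S$. With any bracketing, put
\[
N_l:=\bigparr_{p\in V_l}\bar p^\circ
\qquad\qquad
P_l:=\bigotimes_{p\in V_l}p .
\]
Thus $N_l$ supplies the tokens $T(V_l)$, and $P_l$ consumes them: $T(V_l),P_l$ is provable by $\otimes$ steps.

Making $l$ true will mean having the tokens $T(V_l)$ in the context. It is tempting to encode $\exists x$ by placing $N_x\oplus N_{\bar x}$ in the context, but then the choice could be postponed past later universal quantifiers. Instead we supply \emph{both} sets of tokens, and demand that one be given up before the rest of the formula can be reached.

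\begin{definition}[QBFs to $\LL$]
To obtain $[\phi_0]$, replace each literal occurrence in $\phi_0$ by $p^\circ$, where $p$ is its fresh variable. Then replace $(\vee,\wedge)$ by $(\oplus,\otimes)$ if the innermost quantifier of $\phi$ is $\exists$, and by $(\parr,\with)$ if it is $\forall$. Quantifiers are translated by:
\[
\begin{array}{rcl}
{[\forall x.\psi]}&:=&(N_x\with N_{\bar x})\parr[\psi]\\[1ex]
{[\exists x.\psi]}&:=&N_x\parr N_{\bar x}\parr\big((P_x\oplus P_{\bar x})\otimes[\psi]\big)
\end{array}
\]
\end{definition}

Clearly $[\phi]$ is computable in polynomial time.

We identify an assignment $\alpha$ with the set of literals it makes true, and put $V_\alpha:=\bigcup_{l\in\alpha}V_l$. A \emph{store} is a cedent of formulas of the forms $\bar p$, $\bot\oplus\bar p$ and $\bot$ in which no variable occurs twice. We write $\Var(\Delta)$ for the set of variables of a store $\Delta$. Classical soundness gives:
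\begin{equation}
\label{eq:store}
\parbox{0.85\textwidth}{\emph{If $\Delta$ is a store, $\Var(\Delta)\subseteq S$ and $\Delta,B$ is provable, then $B$ is classically true when exactly the variables in $S$ are true.}}
\end{equation}
Indeed, that assignment falsifies every member of $\Delta$.

\begin{lemma}
\label{lem:enc}
Let $\psi$ result from $\phi$ by deleting an initial segment of its prefix, and let $\alpha$ be an assignment to the variables of that segment.
\begin{enumerate}
\item If $\alpha\models\psi$ then $T(V_\alpha),[\psi]$ is provable.
\item If $\Delta,[\psi]$ is provable for a store $\Delta$ with $\Var(\Delta)\subseteq V_\alpha$, then $\alpha\models\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of quantifiers of $\psi$. Weakenings are justified by Lemma~\ref{lem:wk}.

\smallskip\noindent\emph{The matrix.}
Part (2) is \eqref{eq:store} with $S=V_\alpha$. For (1), let $\theta$ be a subformula occurrence of $\phi_0$, let $[\theta]$ be the corresponding subformula of $[\phi_0]$, and let $S_\theta$ consist of the variables of $V_\alpha$ occurring in $[\theta]$. We show by induction on $\theta$ that $\alpha\models\theta$ implies that $T(S_\theta),[\theta]$ is provable. For a literal this cedent is $\bar p^\circ,p^\circ$. Otherwise $S_\theta$ is the disjoint union of the sets for the two immediate subformulas.
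\begin{itemize}
\item For a conjunction, apply $\otimes$ to the two inductive hypotheses, or weaken both contexts to $T(S_\theta)$ and apply $\with$.
\item For a disjunction, take the inductive hypothesis for a true disjunct and weaken its context to $T(S_\theta)$. Then apply $\oplus$, or weaken by the translation of the other disjunct and apply $\parr$. In the latter case that translation uses only $\parr$ and $\with$, so Lemma~\ref{lem:wk} applies.
\end{itemize}
Finally take $\theta=\phi_0$ and weaken the context to $T(V_\alpha)$.

\smallskip\noindent\emph{The case $\psi=\forall x.\chi$.}
By the rules for $\parr$ and $\with$ and their invertibility, $\Delta,[\psi]$ is provable just if $\Delta,T(V_l),[\chi]$ is provable for both $l=x$ and $l=\bar x$. Both parts follow from the inductive hypothesis for the assignments $\alpha\cup\{l\}$.

\smallskip\noindent\emph{The case $\psi=\exists x.\chi$.}
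Similarly, $\Delta,[\psi]$ is provable just if
\begin{equation}
\label{eq:exists}
\Delta,\ T(V_x),\ T(V_{\bar x}),\ (P_x\oplus P_{\bar x})\otimes[\chi]
\end{equation}
is provable. For (1), choose $l\in\{x,\bar x\}$ with $\alpha\cup\{l\}\models\chi$. Then $T(V_{\bar l}),P_x\oplus P_{\bar x}$ is provable, and so is $T(V_\alpha),T(V_l),[\chi]$ by the inductive hypothesis. A $\otimes$ step gives \eqref{eq:exists} with $\Delta=T(V_\alpha)$.

For (2), note that \eqref{eq:exists} consists of a store and one $\otimes$ formula. No such cedent is initial, and a step on a member of the store has a single premiss, of the same form and with no new variables. So, ascending a proof of \eqref{eq:exists}, we reach a $\otimes$ step with premisses
\[
\vdash\Delta_1,P_x\oplus P_{\bar x}
\qquad\text{and}\qquad
\vdash\Delta_2,[\chi],
\]
where $\Delta_1,\Delta_2$ is a store with variables in $V_\alpha\cup V_x\cup V_{\bar x}$. By \eqref{eq:store} with $S=\Var(\Delta_1)$, there is $l\in\{x,\bar x\}$ with $V_l\subseteq\Var(\Delta_1)$. As a store repeats no variable, $\Var(\Delta_2)\subseteq V_\alpha\cup V_{\bar l}$. The inductive hypothesis gives $\alpha\cup\{\bar l\}\models\chi$, and so $\alpha\models\psi$.
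\end{proof}

Taking $\psi=\phi$ and the empty assignment, we obtain:

\begin{theorem}
\label{thm:enc}
A sentence $\phi$ is true if and only if $[\phi]$ is provable.
\end{theorem}

\section{Proof search as an alternating game}
\label{sec:search}

\subsection{The rank of a formula}

We attach two numbers to a formula. The bit $e$ records whether a $\with$ can be reached from the root through $\parr$s alone. The \emph{rank} $r$ bounds the number of phases of proof search that follow an initial, possibly empty, universal phase.

These phases come in pairs $\exists\forall$, possibly followed by one last $\exists$. When two formulas stand side by side, their pairs may have to be played one after another, whereas the last $\exists$ can be shared. This suggests the following operation on natural numbers:
\[
(2m+\varepsilon)\boxplus(2n+\delta):=2(m+n)+\max(\varepsilon,\delta)
\qquad(\varepsilon,\delta\in\{0,1\}).
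\]
It is commutative, associative and nondecreasing in each argument. It has unit $0$, and satisfies $m\boxplus(n+2)=(m\boxplus n)+2$.

\begin{definition}[Rank and measures]
We define $r$ and $e$ by recursion, writing
\[
\sg:=\max(1,\,r+2e)\qquad\text{and}\qquad\pg:=r+1 .
\]
\[
\begin{array}{l|l|l}
A&r(A)&e(A)\\\hline
\text{basic}&0&0\\
B\otimes C,\text{ or non-basic }B\oplus C&\max(\sg(B),\sg(C))&0\\
B\with C&\max(r(B),r(C))&1\\
B\parr C&r(B)\boxplus r(C)&\max(e(B),e(C))
\end{array}
\]
The four functions extend to cedents by reading commas as $\parr$, with $r=e=0$ for the empty cedent.
\end{definition}

An immediate induction gives $r(A)+2e(A)\leq2|A|$, so all these values are computable in polynomial time, even in unary.

\begin{lemma}[Monotonicity]
\label{lem:mono}
Let $\Gamma'$ be a premiss of an inference step with conclusion $\Gamma$.
\begin{enumerate}
\item If the step is $\parr$ or $\with$, then $r(\Gamma')\leq r(\Gamma)$.
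\item If $e(\Gamma)=0$, then $\sg(\Gamma')\leq\sg(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\parr$ step, or a step on a basic formula, changes neither $r$ nor $e$. For a $\with$ step, (1) holds because $\boxplus$ is nondecreasing, and the hypothesis of (2) fails. In the remaining case $\Gamma=\Delta,D$ with $D$ a non-basic $\otimes$ or $\oplus$ formula, and $\Gamma'=\Delta',B$ with $\Delta'\subseteq\Delta$ and $B$ an immediate subformula of $D$. If $e(\Gamma)=0$ then $e(\Delta')=0$, and so
\[
r(\Gamma')+2e(\Gamma')=r(\Delta')\boxplus\big(r(B)+2e(B)\big)\leq r(\Delta)\boxplus r(D)=r(\Gamma).\qedhere
\]
\end{proof}

\subsection{The game}

A \emph{reduct} of a cedent is obtained by repeatedly replacing a member $B\parr C$ by $B,C$, or a member $B\with C$ by one of $B$ and $C$, until no member has either form. By the rules for $\parr$ and $\with$ and their invertibility, a cedent is provable just if all its reducts are.

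\begin{definition}[Proof search game]
Let $k\geq1$. The games $G^\exists_k(A)$ and $G^\forall_k(A)$ last $k$ moves in total, made alternately by Prover and Refuter. Prover starts in the first game and Refuter in the second. A position is a finite list of cedents, called \emph{goals}, and initially $A$ is the only goal.
\begin{itemize}
\item Prover, who always faces a single goal, exhibits a derivation of it with no $\with$ steps. Its hypotheses become the goals.
\item Refuter picks a goal and a sequence of replacements leading to a reduct of it. This reduct becomes the only goal.
\end{itemize}
A player who fails to make a legal move loses at once; in particular Refuter loses if it is his turn and there are no goals. After $k$ legal moves, Prover wins just if every remaining goal is basic and provable.
\end{definition}

Branching at $\otimes$ steps thus needs no move of its own: Refuter chooses among the branches at the start of his next turn.

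\begin{lemma}
\label{lem:game}
If $\sg(A)\leq k$, then Prover has a winning strategy in $G^\exists_k(A)$ just if $A$ is provable. If $\pg(A)\leq k$, the same holds for $G^\forall_k(A)$.
\end{lemma}

\begin{proof}
Any derivation of an unprovable cedent has an unprovable hypothesis, and any unprovable cedent has an unprovable reduct. So if $A$ is unprovable, Refuter can keep an unprovable goal in play throughout, and he wins.

If $A$ is provable, Prover maintains the following invariant. \emph{With $j\geq1$ moves left, every goal is provable, and has $\sg\leq j$ if it is her turn and $\pg\leq j$ if it is Refuter's.}

On her turn she takes any proof of the goal $\Gamma$, and cuts each branch at its lowest cedent with $e=1$, if there is one. (This may be $\Gamma$ itself.) All remaining steps have conclusions with $e=0$, so none is a $\with$ step. Each hypothesis $\Gamma'$ is provable, and by Lemma~\ref{lem:mono}(2) it satisfies $r(\Gamma')+2=\sg(\Gamma')\leq j$. Hence $\pg(\Gamma')\leq j-1$, as required. If $j=1$ there can be no hypotheses, and she wins.

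On his turn, Refuter passes from a goal $\Gamma$ to a reduct $\Gamma'$. This is provable, has $e(\Gamma')=0$, and satisfies $r(\Gamma')\leq r(\Gamma)\leq j-1$ by Lemma~\ref{lem:mono}(1). If $j\geq2$ then $\sg(\Gamma')\leq j-1$, as required. If $j=1$ then every member of $\Gamma'$ has rank $0$. Non-basic $\otimes$ and $\oplus$ formulas have positive rank, so $\Gamma'$ is basic and Prover wins.
\end{proof}

\begin{lemma}
\label{lem:win}
Given $A$, and $k\geq1$ in unary, one can construct in polynomial time sentences $\Win^\exists_k(A)\in\Sigma^q_k$ and $\Win^\forall_k(A)\in\Pi^q_k$ that are true just if Prover has a winning strategy in $G^\exists_k(A)$ and $G^\forall_k(A)$, respectively.
\end{lemma}

\begin{proof}
Premisses are smaller than conclusions, so all goals have size at most $|A|$, and Refuter makes at most $|A|$ replacements in a move. In any step other than $\with$, the sizes of the premisses \emph{sum} to less than the size of the conclusion. Hence a derivation played by Prover has at most $|A|$ non-initial steps. All moves can therefore be coded by bit strings of one length, polynomial in the length of $A$.

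Given $A$, $k$, the starting player and strings $\mathbf u_1,\dots,\mathbf u_k$, we can replay the game and decide whether Prover has won in polynomial time, using Lemma~\ref{lem:basic} at the end. Call this predicate $R$. Prover has a winning strategy just if $Q_1\mathbf u_1\cdots Q_k\mathbf u_k.R$ holds, where $Q_i$ is $\exists$ at her moves and $\forall$ at Refuter's. By Thm.~\ref{thm:cook} or its dual we may replace $R$ by $Q_k\mathbf z.\theta$ with $\theta$ quantifier-free, and the variables $\mathbf z$ join the last block.
\end{proof}

\section{The encoding back into QBFs and main results}
\label{sec:main}

The measures recover the quantifier complexity of a sentence from its encoding.

\begin{proposition}[Exactness]
\label{prop:exact}
Let $\phi$ have exactly $k$ blocks. Then $(\sg([\phi]),\pg([\phi]))$ is $(k,k+1)$ if the first block is existential, and $(k+1,k)$ if it is universal.
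\end{proposition}

\begin{proof}
Formulas built from basic ones by $\otimes,\oplus$ have $\sg=1$, and those built by $\parr,\with$ have $\pg=1$. So $\sg([\phi_0])=1$ if the innermost quantifier is $\exists$, and $\pg([\phi_0])=1$ if it is $\forall$. Also $\sg(P_x\oplus P_{\bar x})=1$ and $r(N_l)=e(N_l)=0$. It follows that $[\exists x.\psi]$ has $e=0$ and $r=\sg([\psi])$, while $[\forall x.\psi]$ has $e=1$ and $r=r([\psi])$. That is,
\[
\begin{array}{ll}
\sg([\exists x.\psi])=\sg([\psi]),\qquad&\pg([\exists x.\psi])=\sg([\psi])+1,\\[0.5ex]
\pg([\forall x.\psi])=\pg([\psi]),&\sg([\forall x.\psi])=\pg([\psi])+1.
\end{array}
\]
The claim follows by induction along the prefix, from the inside out.
\end{proof}

\begin{definition}[$\LL$ to QBFs]
For any formula $A$, put
\[
\langle A\rangle:=\begin{cases}
\Win^\exists_{\sg(A)}(A)&\text{if }\sg(A)\leq\pg(A),\\[0.5ex]
\Win^\forall_{\pg(A)}(A)&\text{otherwise.}
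\end{cases}
\]
\end{definition}

\begin{theorem}
\label{thm:main}
Let $\LL$ be $\aMALL$ or $\MALL$.
\begin{enumerate}
\item $[\cdot]$ is computable in polynomial time, and a sentence $\phi$ is true if and only if $\LL$ proves $[\phi]$.
\item $\langle\cdot\rangle$ is computable in polynomial time, and $\LL$ proves a formula $A$ if and only if $\langle A\rangle$ is true.
\item For $k\geq1$, the map $\phi\mapsto\langle[\phi]\rangle$ sends $\Sigma^q_k$ into $\Sigma^q_k$ and $\Pi^q_k$ into $\Pi^q_k$, preserving truth and falsity.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Thm.~\ref{thm:enc}. Part (2) follows from Lemmas~\ref{lem:game} and \ref{lem:win}, since $\sg(A)$ and $\pg(A)$ are computable in unary in polynomial time. For (3), let $\phi$ have exactly $j$ blocks. By Prop.~\ref{prop:exact}, $\langle[\phi]\rangle$ is $\Win^\exists_j([\phi])\in\Sigma^q_j$ if the first block is existential, and $\Win^\forall_j([\phi])\in\Pi^q_j$ if it is universal. So it lies in every class $\Sigma^q_k$ or $\Pi^q_k$ that contains $\phi$. It has the same truth value as $\phi$ by (1) and (2).
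\end{proof}

\begin{corollary}
\label{cor:main}
Let $\LL$ be $\aMALL$ or $\MALL$, and let $k\geq1$.
\begin{enumerate}
\item $\{A:\sg(A)\leq k\text{ and $\LL$ proves }A\}$ is $\Sigma^p_k$-complete.
\item $\{A:\pg(A)\leq k\text{ and $\LL$ proves }A\}$ is $\Pi^p_k$-complete.
\end{enumerate}
\end{corollary}

\begin{proof}
For membership in (1), check that $\sg(A)\leq k$ and then decide the $\Sigma^q_k$ sentence $\Win^\exists_k(A)$, by Lemmas~\ref{lem:game} and \ref{lem:win} and Thm.~\ref{thm:sw}. For hardness, $\phi\in\Sigma^q_k$ implies $\sg([\phi])\leq k$ by Prop.~\ref{prop:exact}, so Thms.~\ref{thm:sw} and \ref{thm:enc} apply. Part (2) is proved in the same way.
\end{proof}

\section{Comparison with the measures of Das}
\label{sec:compare}

The proof is now complete. In this section we check that Cor.~\ref{cor:main} concerns the fragments of \cite{Das20}.

Given a total order $\prec$ on formulas, Das defines measures $\dsg$ and $\dpg$ by following one branch of proof search \cite[Sects.~6.1 and 7.4]{Das20}. Reading units as atomic and eliding his focussing arrows, the recursion is as follows, for both logics.
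\begin{enumerate}
\item[(a)] On basic cedents, both measures are $1$.
\item[(b)] A member $B\parr C$ is replaced by $B,C$.
\item[(c)] If (b) does not apply and $\Gamma$ has a $\with$ member, take the $\prec$-least one, and form $\Gamma'$ by replacing it with an immediate subformula of greatest $\dpg$. Then $\dpg(\Gamma)=\dpg(\Gamma')$ and $\dsg(\Gamma)=1+\dpg(\Gamma)$.
\item[(d)] Otherwise, take the $\prec$-least non-basic member, and form $\Gamma'$ by replacing it with an immediate subformula of greatest $\dsg$. Then $\dsg(\Gamma)=\dsg(\Gamma')$ and $\dpg(\Gamma)=1+\dsg(\Gamma)$.
\end{enumerate}
Ties are resolved in favour of the left subformula.

\begin{proposition}
\label{prop:compare}
For every order $\prec$ we have $\dsg\leq\sg$ and $\dpg\leq\pg$. Both are equalities if $\prec$ puts all formulas of even rank before all those of odd rank.
\end{proposition}

\begin{proof}
We use induction on $|\Gamma|$. Our measures obey (a) and (b), and satisfy $\sg=1+\pg$ in case (c) and $\pg=1+\sg$ in case (d). In these two cases $\Gamma'$ is a premiss of a step with conclusion $\Gamma$, so Lemma~\ref{lem:mono} gives the inequalities.

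Now let $\prec$ put even ranks first. Write $\Gamma=\Delta,D$ and $\Gamma'=\Delta,B$. By the inductive hypothesis, $B$ maximises $\pg$ in case (c), and $\sg$ in case (d), among the immediate subformulas of $D$. In case (c) this gives $r(B)=r(D)$, so $\pg(\Gamma')=\pg(\Gamma)$. In case (d) it gives
\[
\sg(\Gamma)=r(\Delta)\boxplus\sg(B),\qquad
\sg(\Gamma')=\max\big(1,\ r(\Delta)\boxplus(r(B)+2e(B))\big).
\]
These agree unless $r(B)=e(B)=0$. In that event $r(D)=1$, so by minimality of $D$ every non-basic member of $\Delta$ has odd rank. Then $r(\Delta)$ is zero or odd, and both values are $\max(1,r(\Delta))$.
\end{proof}

So the fragments of Das are hard for the stated classes under every order, and complete under any order that puts even ranks first. The Confluence proposition of \cite[Sect.~6.1]{Das20} asserts that the order is immaterial, in which case his measures would simply be ours. However, some restriction on the order is necessary.

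\begin{example}
On the cedent $(x\with y)\oplus(x\with y),\ \bar x\oplus\bar y$, the measure $\dsg$ is $3$ if the first formula is $\prec$-least, and $2$ if the second is.

More generally, let $\phi=\forall\mathbf x\exists\mathbf y.\phi_0$ with both blocks nonempty. Up to associativity, $[\phi]$ is $B\parr C$, where $B$ is a $\parr$ of formulas $N_x\with N_{\bar x}$ and $C$ contains no $\with$. The formula $A=(B\oplus B)\parr C$ is provable just if $\phi$ is true, since $B\oplus B$ and $B$ are interchangeable in proofs. If $\prec$ puts $\with$-free formulas first, then the recursion exhausts $C$ before touching $B\oplus B$, and returns $\dsg(A)=2$. For such an order the theorems with $\dsg\leq2$ form a $\Pi^p_2$-hard set, which is not in $\Sigma^p_2$ unless the polynomial hierarchy collapses.
\end{example}

\section{Conclusions and further remarks}
\label{sec:concl}

We have obtained the correspondence between QBFs and $\MALL(\mathsf w)$, level by level, from invertibility, classical soundness and a restricted form of weakening. The $\pspace$-completeness of both logics follows from Thm.~\ref{thm:main}(1) and (2) and the $\pspace$-completeness of QBF truth.

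Focussing can be dispensed with for a different reason in each direction. In the lower bound, the discarding construction leaves a proof no opportunity to reorder the quantifiers. In the upper bound, the rank allows for every order in which Prover might attack the formulas of a goal, so any proof yields a strategy. It would be interesting to know whether a similar rank delineates other contraction-free logics, such as the Lambek calculus with additives, for which the lower bound would have to manage without exchange.

\begin{thebibliography}{LMSS92}

\bibitem[And92]{And92}
J.-M. Andreoli.
Logic programming with focusing proofs in linear logic.
\emph{J. Logic Comput.}, 2(3):297--347, 1992.

\bibitem[Coo71]{Coo71}
S.~A. Cook.
The complexity of theorem-proving procedures.
In \emph{Proc. STOC}, pages 151--158, 1971.

\bibitem[Das18]{Das18}
A.~Das.
Focussing, MALL and the polynomial hierarchy.
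In \emph{Proc. IJCAR}, 2018.

\bibitem[Das20]{Das20}
A.~Das.
From QBFs to MALL and back via focussing.
\emph{J. Automat. Reason.}, 64(7):1221--1245, 2020.
Our references are to the version arXiv:1906.03611.

\bibitem[DMS10]{DMS10}
O.~Delande, D.~Miller, and A.~Saurin.
Proof and refutation in MALL as a game.
\emph{Ann. Pure Appl. Logic}, 161(5):654--672, 2010.

\bibitem[Gir87]{Gir87}
J.-Y. Girard.
Linear logic.
\emph{Theoret. Comput. Sci.}, 50:1--102, 1987.

\bibitem[HT11]{HT11}
R.~Hor\v{c}\'ik and K.~Terui.
Disjunction property and complexity of substructural logics.
\emph{Theoret. Comput. Sci.}, 412(31):3992--4006, 2011.

\bibitem[Kan92]{Kan92}
M.~I. Kanovich.
Horn programming in linear logic is NP-complete.
In \emph{Proc. LICS}, 1992.

\bibitem[LMSS92]{LMSS92}
P.~Lincoln, J.~Mitchell, A.~Scedrov, and N.~Shankar.
Decision problems for propositional linear logic.
\emph{Ann. Pure Appl. Logic}, 56:239--311, 1992.

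\bibitem[Sta79]{Sta79}
R.~Statman.
Intuitionistic propositional logic is polynomial-space complete.
\emph{Theoret. Comput. Sci.}, 9:67--72, 1979.

\bibitem[Sto76]{Sto76}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoret. Comput. Sci.}, 3(1):1--22, 1976.

\bibitem[Wra76]{Wra76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoret. Comput. Sci.}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
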